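\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\ACH}{\widehat{\mathrm{CH}}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hook}{hook}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title[Arithmetic Giambelli and height formulas]{Arithmetic Giambelli and height formulas for Schubert varieties}
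\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the class of a Schubert variety in the Arakelov Chow ring of the
Grassmannian over $\ZZ$ as an explicit polynomial in arithmetic Chern classes.
This follows from a closed formula for the restriction of any arithmetic
characteristic class to a Schubert variety. We also prove that Schubert
varieties of every Lie type have rational Faltings height, and give a hook
length formula for the height in the cominuscule case.
\end{abstract}

\maketitle

The Grassmannian and its Schubert subvarieties are defined over the integers,
and the tautological bundles carry natural hermitian metrics. The arithmetic
intersection theory of Gillet and Soul\'e~\cite{gs1,gs2} attaches to these data
a refinement of the cohomology ring, the Arakelov Chow ring. A Schubert class
has two natural lifts to this ring. One is algebraic: substitute arithmetic
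Chern classes into the Giambelli determinant. The other is geometric: equip the
Schubert variety with its normalized Green current. It is the geometric lift
that computes the height of the variety. The two lifts are different, and the
arithmetic Giambelli problem is to find the difference.

Maillot~\cite{mai} gave a presentation of the Arakelov Chow ring, and
Tamvakis~\cite{tam:gr} determined its structure constants with respect to the
algebraic lifts. Their work yields the height of the Grassmannian itself.
Kaiser and K\"ohler~\cite{kk} computed the height of every generalized flag
variety; see also~\cite{cm,tam:ht}. These results cover those Schubert
varieties that happen to be homogeneous. A general Schubert variety is
singular, and as far as we know neither its geometric lift nor its height has
been determined.

We determine both for all Schubert varieties in the Grassmannian. The
arithmetic Giambelli formula is Theorem~\ref{tgiam} in \S\ref{sgiam}. Its main
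term is a factorial Schur function, the kind of polynomial that represents
equivariant Schubert classes~\cite{kt}, with harmonic numbers in place of the
equivariant parameters. In addition there is a correction for each pair of
rows. The theorem is deduced from a ``restriction formula''
(Theorem~\ref{trestr} in \S\ref{srestr}), which evaluates every arithmetic
characteristic class on every Schubert variety.

No Green current is written down in these proofs. Following Kempf and
Laksov~\cite{kl}, we build Schubert varieties out of projective bundles. What
is then needed is a push-forward formula for flag bundles,
Theorem~\ref{tpush} in \S\ref{spush}, and a parity argument reduces this to
bundles of rank two. The closest earlier result here is the comparison of the
two kinds of arithmetic Segre classes, due to Gillet--Soul\'e~\cite{gs2} and,
in explicit form, to Mourougane~\cite{mou}.

For heights we can treat other Lie types as well (Theorem~\ref{theight} in
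\S\ref{sheight}). The height of any Schubert variety in any $G/P$ is rational,
and in the cominuscule case it is given by sums of reciprocals of hook lengths.
We differentiate a zeta integral, as Cassaigne and Maillot~\cite{cm} do for
hypersurfaces. The factorization of such integrals over a Schubert cell is in
the spirit of Lu's description~\cite{lu} of Kostant's harmonic
forms~\cite{kos}. We do not have a closed formula for the height in a general
$G/P$, nor a closed Giambelli formula outside type~A. In \S\ref{stowards} the
latter is reduced to linear algebra for all cominuscule varieties.

\section{The set up}\label{ssetup}
Write $H_r:=1+\frac12+\cdots+\frac1r$, with $H_r:=0$ for $r\le0$.

Let $X$ be a product of flag varieties over $\ZZ$, or a flag bundle over such a
product, and let $\ACH(X)$ be its arithmetic Chow ring tensored with $\QQ$.
We use the standard properties of pull-back and of push-forward along smooth
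projective maps, including the projection formula and base
change~\cite{gs1,gs2}. An element $\alpha$ of $\ACH(X)$ has an underlying cycle
class $\zeta(\alpha)$ and a curvature form $\omega(\alpha)$. The Chow ring of
$X$ tensored with $\RR$ is $H^*(X):=H^*(X(\CC),\RR)$. For $\beta$ in $H^*(X)$,
denote by $\eps\beta$ the class of the pair $(0,\eta)$, where $\eta$ is a
closed form representing $\beta$. Thus $\eps:=\eps1$ has degree $1$, and
$\eps\cdot\alpha=\eps\zeta(\alpha)$ and $\eps^2=0$. By
\cite[Theorem~3.3.5]{gs1},
\begin{equation}\label{ekernel}
\text{if $\zeta(\alpha)=0$ and $\omega(\alpha)=0$, then $\alpha=\eps\beta$ for some $\beta$ in $H^*(X)$.}
\end{equation}

Let $Y\subseteq X$ be an integral closed subscheme, flat of relative dimension
$\ell$ over $\ZZ$. For $\alpha$ of degree $\ell+1$, denote by
$\la\alpha\,|\,Y\ra$ \emph{twice} the arithmetic degree of the restriction of
$\alpha$ to $Y$, and put $\la\alpha\ra:=\la\alpha\,|\,X\ra$. The following
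rules are in \cite[\S2.3]{bgs}. If $\phi$ maps $Y$ birationally onto its image,
and $\pi$ is a flag bundle, then
\begin{equation}\label{erules}
\la\phi^*\alpha\,|\,Y\ra=\la\alpha\,|\,\phi Y\ra,\qquad
\la\alpha\,|\,\pi^{-1}Y\ra=\la\pi_*\alpha\,|\,Y\ra,\qquad
\la\eps\beta\,|\,Y\ra=\int_{Y(\CC)}\beta .
\end{equation}
The last rule shows that $\beta$ in (\ref{ekernel}) is unique. If $p$ is a
non-zero section over $Y$ of a hermitian line bundle $L$, then
\begin{equation}\label{esection}
\la\alpha\,\wh c_1(L)\,|\,Y\ra=\la\alpha\,|\dv p\ra-\int_{Y(\CC)}\log\|p\|^2\,\omega(\alpha).
\end{equation}
The \emph{Faltings height} of $Y$ is
$h(Y):=\frac12\la\wh c_1(L)^{\ell+1}\,|\,Y\ra$. For $\mathcal O(1)$ with the
Fubini--Study metric one has \cite[\S3.3]{bgs}
\begin{equation}\label{estoll}
2h(\PP^N)=H_1+\cdots+H_N .
\end{equation}

Suppose that $X(\CC)$ is a hermitian symmetric space, so that the harmonic
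forms are those invariant under the compact group. The classes $\alpha$ with
$\omega(\alpha)$ harmonic are called \emph{Arakelov classes}; they form the
Arakelov Chow ring. The \emph{class of $Y$} in this ring is
$\wh Y:=(Y,g)$, where $g$ is a Green current that has harmonic curvature and is
orthogonal to the harmonic forms. It satisfies
\begin{equation}\label{echar}
\la\alpha\,\wh Y\ra=\la\alpha\,|\,Y\ra\quad\text{for every Arakelov class $\alpha$ of degree $\ell+1$},
\end{equation}
because the two sides differ by $\int g\wedge\omega(\alpha)$. No other Arakelov
class has this property. Indeed, the difference of two such classes has
$\zeta=0$, as one sees by taking $\alpha$ in $\eps H^*(X)$. Its curvature is
then harmonic and exact, so the difference is some $\eps\beta$, and $\beta=0$
by Poincar\'e duality.

Let $v_0,\ldots,v_{n-1}$ be the standard basis of $\ZZ^n$, declared to be
orthonormal. Denote by $\Gr_{m,n}$ the Grassmannian of rank $m$ quotients of
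$\ZZ^n$, and by $Q$ the universal quotient with the quotient metric. Let $I(m)$
be the set of sequences $c=(c_1>\cdots>c_m)$ of non-negative integers; we also
regard them as sets. For $c$ in $I(m)$ with $c_1<n$, the \emph{Schubert cell}
of $c$ consists of the quotients for which
\[
\text{the image of $v_t$ is outside the span of the images of $v_0,\ldots,v_{t-1}$}
\iff t\in c .
\]
Its closure is the \emph{Schubert variety} $X^c$, of codimension
$|c|:=\sum c_i-\binom m2$. Put $c^\vee:=(n-1-c_m,\ldots,n-1-c_1)$, so that
$|c^\vee|$ is the relative dimension of $X^c$. If $c_1\ge n$, we take $X^c$ to
be empty and $\wh X^c$ to be $0$.

Let $\Lambda_m$ be the ring of symmetric polynomials in $x_1,\ldots,x_m$ over
$\QQ$. For a polynomial $g$ and any sequence $b$ of $m$ non-negative integers,
set
\[
A(g):=\frac{\sum_{\sigma\in S_m}\sgn(\sigma)\,\sigma g}{\prod_{i<j}(x_i-x_j)},
\qquad s_b:=A(x_1^{b_1}\cdots x_m^{b_m}).
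\]
Thus $s_b$ is alternating in the entries of $b$. The $s_b$ with $b$ in $I(m)$
are the Schur polynomials and form a basis of $\Lambda_m$; note that we index
them by exponents and not by partitions. We write $[s_b]f$ for the coefficient
of $s_b$ in $f$. We put $s_b:=0$ if $b$ has a negative entry. The $i$th unit
vector is $\delta_i$, and $\one:=(1,\ldots,1)$.

For $f$ in $\Lambda_m$ and $E$ a hermitian bundle of rank $m$, let $f(E)$ be
the ordinary characteristic class and $\wh f(E)$ the arithmetic
one~\cite[\S4]{gs2}. The map $f\mapsto\wh f(E)$ is a ring homomorphism,
compatible in the usual way with pull-backs, duals, orthogonal direct sums, and
twists by hermitian line bundles. We extend it to
$\Lambda_m[\eps]$, where $\eps^2=0$. When the bundle is $Q$ it is omitted from
the notation. Classically, $X^c$ has class $s_c$, and the integral of $f$ over
$X^c$ is $[s_{c^\vee}]f$. The $\wh s_b$ are Arakelov classes, and by
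(\ref{ekernel}) they span the Arakelov Chow ring together with
$\eps H^*(\Gr_{m,n})$.

\section{An arithmetic Giambelli formula}\label{sgiam}
Define linear operators $T$ and $\Gamma$ of degree $-1$ on $\Lambda_m$ by
setting, for $c$ in $I(m)$,
\begin{align}
Ts_c&:=\sum_{i<j}\ \sum_{0<r<c_i-c_j}H_r\,s_{c-(r+1)\delta_i+r\delta_j},\label{eT}\\
\Gamma s_c&:=\sum_{i}\,(H_{n-1}+H_{n-2}+\cdots+H_{n-c_i})\,s_{c-\delta_i}+Ts_c .\notag
\end{align}
Put $F_{c,n}:=s_c-\eps\Gamma s_c$. Since $\eps^2=0$, this can be written as
\begin{equation}\label{eF}
F_{c,n}=\frac{\det\Bigl((x_i-\eps H_{n-1})(x_i-\eps H_{n-2})\cdots(x_i-\eps H_{n-c_j})\Bigr)_{i,j}}
{\prod_{i<j}(x_i-x_j)}\;-\;\eps\,Ts_c .
\end{equation}

\begin{theorem}\label{tgiam}
For every $c$ in $I(m)$, the class of the Schubert variety $X^c$ in the
Arakelov Chow ring of $\Gr_{m,n}$ is
\[ \wh X^c=\wh F_{c,n}=\wh s_c-\eps\,\Gamma s_c . \]
\end{theorem}
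\noindent
The proof, in \S\ref{sgiamproof}, rests on the restriction formula of the next
section. The case $c_1\ge n$ is included, and supplies the relations of the
ring. Since $1+\eps\Gamma$ is inverse to $1-\eps\Gamma$, the theorem gives
$\wh F=\sum_b\bigl([s_b](1+\eps\Gamma)F\bigr)\wh X^b$ for every $F$ in
$\Lambda_m[\eps]$. Taking $F=F_{c,n}F_{d,n}$ we get the multiplication table of
the geometric basis.

\begin{corollary}
For $c$ and $d$ in $I(m)$,
\[
\wh X^c\,\wh X^d=\sum_{b_1<n}[s_b]\Bigl(s_cs_d+\eps\bigl(\Gamma(s_cs_d)-s_c\,\Gamma s_d-s_d\,\Gamma s_c\bigr)\Bigr)\,\wh X^b .
\]
\end{corollary}

\begin{example}
In $\Gr_{2,4}$, with $c_i=c_i(Q)$,
\[
\wh X^{(2,0)}=\wh c_1-\tfrac73\eps,\qquad
\wh X^{(2,1)}=\wh c_2-\tfrac{11}6\eps c_1,\qquad
\wh X^{(3,0)}=\wh c_1^{\,2}-\wh c_2-\tfrac{17}6\eps c_1 .
\]
In $\Gr_{2,5}$ we have
$\wh X^{(4,0)}=\wh s_{(4,0)}-\frac{55}{12}\eps s_{(3,0)}+\frac12\eps s_{(2,1)}$.
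The last term is the class of a Schubert variety that does not contain
$X^{(4,0)}$. No choice of parameters in a factorial Schur function would
produce it.
\end{example}

\section{A formula for the restriction}\label{srestr}
Define a linear operator $C$ on $\Lambda_m$ by setting, for $b$ in $I(m)$,
\[ Cs_b:=\sum_i\,(H_1+H_2+\cdots+H_{b_i-1})\,s_{b-\delta_i}+Ts_b . \]

\begin{theorem}\label{trestr}
Let $X^c$ be a non-empty Schubert variety in $\Gr_{m,n}$, and put $a:=c^\vee$.
For $f$ in $\Lambda_m$ homogeneous of degree $|a|+1$,
\[ \la\,\wh f\ |\,X^c\ra=[s_a]\,Cf . \]
\end{theorem}
\noindent
The proof is in \S\ref{srestrproof} and \S\ref{spush}.

Spelled out, the theorem says that $\la\wh s_b\,|\,X^c\ra$ vanishes except in
two cases. If $a=b-\delta_i$, it is the sum of $H_{a_i-t}$ over the $t\notin a$
with $0\le t<a_i$. If $a$ arises from $b$ by replacing two entries $b_i>b_j$
with two new entries $p>q$ lying between them, it is
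$\pm(H_{p-b_j}-H_{q-b_j})$.

\begin{example}\label{xcone}
The Schubert divisor of $\Gr_{2,4}$ is a quadric cone, and has $a=(3,1)$. Here
$(x_1+x_2)^4=s_{(5,0)}+3s_{(4,1)}+2s_{(3,2)}$. The three Schur polynomials have
restrictions $-\frac56$, $\frac{17}6$ and $1$. So the height of the cone in the
Pl\"ucker embedding is $\frac{29}6$.
\end{example}

\section{A hook formula for the height}\label{sheight}
Let $G$ be a simply connected Chevalley group scheme over $\ZZ$, with Borel
subgroup $B$ and Weyl group $W$. Let $K\subset G(\CC)$ be the compact form
determined by a Chevalley basis. Fix a $W$-invariant inner product $(\ ,\ )$ on
the weights, put $\beta^\vee:=2\beta/(\beta,\beta)$, and let $\rho$ be half the
sum of the positive roots.

A dominant weight $\lambda$ determines a parabolic subgroup $P\supseteq B$ and
an ample line bundle $L$ on $G/P$. Give $L$ the $K$-invariant metric for which
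a generator of its fibre over the base point has norm $1$. The Schubert
varieties $X_w$, the closures of the cells $BwP/P$, are indexed by the set
$W^P$ of minimal coset representatives. Let $\Inv(w)$ be the set of positive
roots $\beta$ with $w\beta$ negative, and set
\[ J(w):=\sum_{\beta\in\Inv(w)}\frac{(\lambda,\beta)}{(\rho,-w\beta)} . \]
Call $w$ in $W^P$ \emph{cominuscule} if $(\lambda,\beta)$ has the same value
for all $\beta$ in $\Inv(w)$; this is the dual of Peterson's notion of a
$\lambda$-minuscule element. If $G/P$ is a cominuscule variety, that is, an
irreducible hermitian symmetric space of $K$, then all elements of $W^P$ are
cominuscule.

\begin{theorem}\label{theight}
\begin{enumerate}
\item The height $h(X_w)$ with respect to $L$ is a rational number, for all
$G$, $\lambda$ and $w$.
\item If $w$ is cominuscule, of length $\ell$, then
\[
h(X_w)=\frac12\prod_{\beta\in\Inv(w)}(\lambda,\beta^\vee)\ \cdot
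\sum_{w=s_{i_\ell}\cdots s_{i_1}}\ \sum_{j=1}^{\ell}J(s_{i_j}\cdots s_{i_1}),
\]
the outer sum being over the reduced expressions of $w$.
\end{enumerate}
\end{theorem}
\noindent
The proof, in \S\ref{sheightproof}, is independent of Theorems~\ref{tgiam}
and~\ref{trestr}.

Consider the Grassmannian in its Pl\"ucker embedding. Attach to $X^c$ the
partition $\mu:=c^\vee-(m-1,\ldots,1,0)$. Its boxes correspond to the roots in
$\Inv(w)$, the ratios $(\rho,-w\beta)/(\lambda,\beta)$ are the hook lengths,
and the reduced expressions are the standard tableaux. With $f^\nu$ and
$f^{\mu/\nu}$ denoting numbers of standard tableaux, the formula becomes
\begin{equation}\label{ehook}
h(X^c)=\frac12\sum_{\nu\subseteq\mu}f^{\nu}f^{\mu/\nu}\sum_{\square\in\nu}\frac1{\hook_\nu(\square)} .
\end{equation}

\begin{example}
For $\mu=(2,1)$, formula (\ref{ehook}) gives
$\frac12(2+\frac32+\frac32+\frac{14}3)=\frac{29}6$, as in
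Example~\ref{xcone}. For $\mu=(2,2)$ one more term $\frac{14}3$ appears in the
bracket, and we recover the known height $\frac{43}6$ of $\Gr_{2,4}$. In the
Lagrangian Grassmannian of $Sp_4$, the Schubert varieties of dimensions $1$,
$2$, $3$ have $J=1,\frac52,\frac{13}6$ and heights
$\frac12,\frac72,\frac{17}3$.
\end{example}

\section{Proof of the arithmetic Giambelli}\label{sgiamproof}
Two kinds of maps connect the various Grassmannians. The first is the embedding
$\iota:\Gr_{m,n-1}\to\Gr_{m,n}$, whose image $Y$ is the locus where $v_0$ maps
to zero. It pulls $Q$ back to $Q$, with its metric. The second is the
correspondence
\[ \Gr_{m,n}\ \stackrel{\phi}{\longleftarrow}\ \{\ZZ^n\twoheadrightarrow Q'\twoheadrightarrow Q\}\ \stackrel{\pi}{\longrightarrow}\ \Gr_{m+1,n}, \]
where $Q'$ has rank $m+1$. Both $\phi$ and $\pi$ are projective bundles. The
maps $\iota^*$, $\pi_*\phi^*$ and $\phi_*\pi^*$ take invariant forms to
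invariant forms, and hence Arakelov classes to Arakelov classes.

Define linear maps $U,R:\Lambda_m\to\Lambda_{m+1}$ by setting, for $b$ in
$I(m)$,
\[ Us_b:=s_{(b,0)},\qquad Rs_b:=\sum_{i}\ \sum_{0<r<b_i}H_r\,s_{(b-(r+1)\delta_i,\;r)} . \]
It is shown in \S\ref{spush} (Corollary~\ref{cpush}) that
\begin{equation}\label{epush}
\pi_*\phi^*\wh F=\bigl((U-\eps R)F\bigr)^{\wedge}\qquad\text{for $F$ in $\Lambda_m[\eps]$}.
\end{equation}
We assume this and Theorem~\ref{trestr}, and begin by finding the class of $Y$.
With $e_k$ the elementary symmetric polynomials, we claim that for
$1\le m\le n$
\begin{equation}\label{eY}
\wh Y=\wh e_m-\eps H_{n-1}e_{m-1}.
\end{equation}
The right side is the class attached to $\prod_i(x_i-\eps H_{n-1})$. If $m=n$,
then $Y$ is empty, $Q$ is trivial, and both sides vanish.

Let $m<n$. Both sides have the same underlying cycle class, so by
(\ref{echar}) it is enough to pair them with the $\wh s_b$. Put
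$a:=(n-2,\ldots,n-1-m)$. As Schubert varieties, $Y$ and $\Gr_{m,n}$ have
$c^\vee=a$ and $c^\vee=a+\one$. For $b$ in $I(m)$ with $|b|=|a|+1$, we have
$e_ms_b=s_{b+\one}$, and Theorem~\ref{trestr} gives
\[ \la\wh s_b\,\wh e_m\ra-\la\wh s_b\,|\,Y\ra=[s_{a+\one}]\,Cs_{b+\one}-[s_a]\,Cs_b . \]
It is clear from (\ref{eT}) that
\begin{equation}\label{eshift}
Ts_{b+\one}=e_m\,Ts_b,
\end{equation}
so the contributions of $T$ cancel. The other terms contribute only if
$b=a+\delta_i$ for some $i$. The entries of $a$ being consecutive, this forces
$i=1$ and $b_1=n-1$. The difference is therefore $H_{n-1}$ if $b=a+\delta_1$,
and $0$ otherwise. On the other hand
$e_{m-1}s_b=\sum_is_{b+\one-\delta_i}$, so $\la\wh s_b\,\eps e_{m-1}\ra$ is $1$
if $b=a+\delta_1$, and $0$ otherwise. This proves (\ref{eY}).

We now prove the theorem by induction on $m+n$. There is nothing to prove if
$m=0$, or if $m>n$, when the Grassmannian is empty. So let $1\le m\le n$.

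Suppose first that $c_m>0$. Then $X^c=\iota X^{c-\one}$. By (\ref{eF}) and
(\ref{eshift}),
\[ F_{c,n}=F_{c-\one,\,n-1}\cdot\prod_i(x_i-\eps H_{n-1}). \]
For an Arakelov class $\alpha$ of the appropriate degree, (\ref{eY}),
(\ref{echar}) and the induction hypothesis give
\[
\la\alpha\,\wh F_{c,n}\ra=\la\alpha\,\wh F_{c-\one,n-1}\,|\,Y\ra
=\la\iota^*\alpha\cdot\wh X^{c-\one}\ra
=\la\iota^*\alpha\,|\,X^{c-\one}\ra=\la\alpha\,|\,X^c\ra .
\]
Hence $\wh F_{c,n}=\wh X^c$.

Suppose next that $c=(d,0)$, and use the correspondence between $\Gr_{m-1,n}$
and $\Gr_{m,n}$. Then $\pi$ maps $\phi^{-1}X^d$ birationally onto $X^c$, or
else both are empty. Indeed, $\pi$ identifies with the cell of $c$ the dense
open set of those $Q'\twoheadrightarrow Q$ for which $Q$ is in the cell of $d$
and $v_0$ is non-zero in $Q'$; the inverse is given by $Q=Q'/\la v_0\ra$. By
(\ref{erules}) and (\ref{echar}),
\[
\la\alpha\,|\,X^c\ra=\la\pi^*\alpha\,|\,\phi^{-1}X^d\ra
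=\la\phi_*\pi^*\alpha\cdot\wh X^d\ra=\la\alpha\cdot\pi_*\phi^*\wh X^d\ra .
\]
So $\wh X^c=\pi_*\phi^*\wh X^d$. By induction and (\ref{epush}), this is the
class attached to $(U-\eps R)F_{d,n}=s_c-\eps(U\Gamma s_d+Rs_d)$. Now $Rs_d$
consists of the terms of $Ts_c$ with $j=m$, and $U\Gamma s_d$ consists of all
the other terms of $\Gamma s_c$. The polynomial is therefore $F_{c,n}$.
\hfill$\Box$

\section{Proof of the restriction formula}\label{srestrproof}
In this section Theorem~\ref{trestr} is deduced from (\ref{epush}). The
induction resembles the one just carried out, but it removes the last basis
vector instead of the first.

Let $Z:\Lambda_m\to\Lambda_{m-1}$ be the map that sets $x_m=0$. If all entries
of $b$ are positive, then $Zs_b=0$ and $Zs_{(b,0)}=s_{b-\one}$. We need two
identities:
\begin{equation}\label{eids}
CZ=ZC,\qquad\qquad CU-R=UC .
\end{equation}
We check them on $s_b$ with $b$ in $I(m)$. Note that in the terms of $Ts_b$
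belonging to a pair $i<j$, the two altered entries are both at least $b_j$.

Suppose that $b_m>0$. Then no term of $Cs_b$ has a zero entry, for if $b_m=1$
the coefficient of $s_{b-\delta_m}$ is an empty sum. So $ZCs_b=0=CZs_b$.
Further, the terms of $Cs_{(b,0)}$ belonging to the pairs $(i,m+1)$ make up
$Rs_b$, and the others make up $UCs_b$.

Suppose that $b_m=0$. Among the terms of $Ts_b$ belonging to the pair $(i,m)$,
only the one with $r=b_i-1$ has a zero entry, and it equals
$-H_{b_i-1}s_{b-\delta_i}$. It lowers the coefficient of $s_{b-\delta_i}$ from
$H_1+\cdots+H_{b_i-1}$ to $H_1+\cdots+H_{b_i-2}$. The pairs $(i,j)$ with $j<m$
are carried by $Z$ to the corresponding terms of $TZs_b$. Hence $ZCs_b=CZs_b$.
For the second identity, $Us_b=0$, and $U$ kills every term of $Cs_b$ whose
last entry is zero. What remains is
\[
UCs_b=\sum_{i<m}\ \sum_{0<r<b_i}H_r\,s_{(b_1,\ldots,\,b_i-r-1,\,\ldots,b_{m-1},\,r,\,0)} .
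\]
Interchanging the last two entries shows that this is $-Rs_b$. Thus
(\ref{eids}) holds.

We prove the theorem by induction on $n$, for all $m$ at once. For $m=0$ it is
vacuous.

First let $n-1\in c$, so that $a=(a',0)$. Embed $\Gr_{m-1,n-1}$ in $\Gr_{m,n}$
by $Q\mapsto Q\oplus\ZZ v_{n-1}$. The direct sum is orthogonal, so $\wh f$
pulls back to $\wh{Zf}$. The variety $X^c$ is the image of
$X^{c\setminus\{n-1\}}$, whose dual sequence is $a'-\one$. By induction and
(\ref{eids}),
\[ \la\,\wh f\ |\,X^c\ra=[s_{a'-\one}]\,CZf=[s_{a'-\one}]\,ZCf=[s_a]\,Cf . \]

Now let $n-1\notin c$, so that $a_m>0$. Put $c^+:=c\cup\{n-1\}$; its dual
sequence is $(a,0)$. A point of the cell of $c^+$ has the form
$Q'=Q_0\oplus\ZZ v_{n-1}$. The quotients $Q$ of $Q'$ by lines not contained in
$Q_0$ lie in the cell of $c$, and each point of that cell arises from exactly
one such pair. So $\phi$ maps $\pi^{-1}X^{c^+}$ birationally onto $X^c$. The
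case already treated applies to $c^+$. Using (\ref{erules}), (\ref{epush}) and
(\ref{eids}), we obtain
\[
\la\,\wh f\ |\,X^c\ra=\la\pi_*\phi^*\wh f\ |\,X^{c^+}\ra
=[s_{(a,0)}]\,(CUf-Rf)=[s_{(a,0)}]\,UCf=[s_a]\,Cf .
\]
This completes the induction.\hfill$\Box$

\section{Rank two determines the push-forward}\label{spush}
In this section $X$ is any product of flag varieties over $\ZZ$, and $E$ any
hermitian bundle of rank $m$ on $X$. Let $\varpi:\Fl(E)\to X$ be the bundle of
chains $E=Q_m\twoheadrightarrow\cdots\twoheadrightarrow Q_1\twoheadrightarrow Q_0=0$
with $Q_i$ of rank $i$. Give $L_i:=\ker(Q_i\to Q_{i-1})$ the induced metric,
and put $\xi_i:=\wh c_1(L_i)$.

The ring $\QQ[x_1,x_2]$ is free over $\QQ[x_1+x_2]$ on the powers of $x_1$. Let
$N$ be the $\QQ[x_1+x_2]$-linear operator with
\[ N(x_1^k):=\frac12\sum_{p+q=k-1}(H_p-H_q)\,x_1^px_2^q\qquad(p,q\ge0). \]
For $i<j$, let $N_{ij}$ denote $N$ acting on the variables $x_i$, $x_j$ of
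$\QQ[x_1,\ldots,x_m]$.

\begin{theorem}\label{tpush}
For every $g$ in $\QQ[x_1,\ldots,x_m]$,
\[ \varpi_*\,g(\xi_1,\ldots,\xi_m)=\wh{A(g)}(E)+\eps\,A\Bigl(\sum_{i<j}N_{ij}\,g\Bigr)(E). \]
If $g$ is antisymmetric, then $N_{ij}\,g=0$ for all $i<j$.
\end{theorem}

We first show that there is some formula of this shape. Let
$D:=\sum_i\partial/\partial x_i$; it commutes with $A$.

\begin{lemma}\label{luniv}
For each $g$ there is a unique symmetric polynomial $S(g)$ with real
coefficients such that, for all $X$ and $E$,
\[ \varpi_*\,g(\xi)=\wh{A(g)}(E)+\eps\,S(g)(E). \]
The map $S$ is linear, commutes with $D$, and vanishes on antisymmetric
polynomials.
\end{lemma}

\begin{proof}
We may take $g$ homogeneous, of degree $\binom m2+p$. The class
$\varpi_*g(\xi)-\wh{A(g)}(E)$ has $\zeta=0$, by the classical Gysin formula. It
also has $\omega=0$, because the Gysin formula holds pointwise for the Chern
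forms of the induced metrics~\cite{df}. By (\ref{ekernel}) it equals
$\eps\beta_g(E)$ for a unique $\beta_g(E)$ in $H^{2p-2}(X)$.

The class $\beta_g(E)$ is compatible with pull-back. It does not depend on the
metric: two metrics on $E$ are the restrictions at $0$ and $\infty$ of a metric
on the pull-back of $E$ to $X\times\PP^1$, and a cohomology class on this
product has the same restriction at both points. Twisting $E$ by a hermitian
line bundle $M$ does not change $\Fl(E)$, and adds $\wh c_1(M)$ to each
$\xi_i$. So Taylor's formula gives
\begin{equation}\label{etwist}
\beta_g(E\otimes M)=\sum_k\frac{c_1(M)^k}{k!}\,\beta_{D^kg}(E).
\end{equation}

For large $n$, the class $\beta_g(Q)$ on $\Gr_{m,n}$ is given by a unique
symmetric polynomial $S(g)$ of degree $p-1$. Pulling back by $\iota$ shows that
$S(g)$ is independent of $n$. A globally generated bundle is a pull-back of
$Q$, so $\beta_g(E)=S(g)(E)$ for such bundles. For general $E$ and ample $M$,
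the classes $\beta_g(E\otimes M^t)$ and $S(g)(E\otimes M^t)$ are polynomials in
$t$, the former by (\ref{etwist}). They agree for large $t$, and hence for
$t=0$. Comparing the terms linear in $c_1(M)$ in (\ref{etwist}), on
$\Gr_{m,n}\times\PP^1$, gives $DS=SD$.

Finally let $g$ be antisymmetric. We have $\Fl(E^*)=\Fl(E)$, with $\xi_i$
replaced by $-\xi_{m+1-i}$, and $g(-\xi_m,\ldots,-\xi_1)=(-1)^pg(\xi)$. Also
$\wh{A(g)}(E^*)=(-1)^p\wh{A(g)}(E)$. Hence $\beta_g(E^*)=(-1)^p\beta_g(E)$. But
$S(g)$ has degree $p-1$, so $\beta_g(E^*)=(-1)^{p-1}\beta_g(E)$. It follows
that $S(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tpush}]
For $m=1$ there is nothing to prove. Let $m=2$. We claim that
\begin{equation}\label{eranktwo}
S(x_1^k)=\sum_{p+q=k-1}H_p\,s_{(p,q)} .
\end{equation}
Both sides vanish for $k\le1$. Let $k\ge2$, and assume the claim for $k-1$.
Applying $D$ to the right side gives
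\[
\sum_{p+q=k-2}\bigl((p+1)H_{p+1}+(q+1)H_p\bigr)s_{(p,q)}
=\sum_{p+q=k-2}(kH_p+1)\,s_{(p,q)}=k\,S(x_1^{k-1}),
\]
since $\sum_{p+q=k-2}s_{(p,q)}=0$. Applying $D$ to the left side gives the
same. So the difference of the two sides is a multiple of $(x_1-x_2)^{k-2}$,
and it is enough to compare their values at $(1,0)$.

The right side has the value $H_{k-1}$. For the left side, take
$X=\Gr_{1,k-1}=\PP^{k-2}$ and $E=Q\oplus\ZZ v_{k-1}$. Then $L_1$ is a quotient
of $\ZZ^k$ with the quotient metric, and it defines a birational map from
$\Fl(E)$ to $\PP^{k-1}$. So $\la\xi_1^k\ra=2h(\PP^{k-1})$. Also
$\wh{A(x_1^k)}(E)=\wh c_1(Q)^{k-1}$. By Lemma~\ref{luniv} and (\ref{estoll}),
the value of $S(x_1^k)$ at $(1,0)$ is
$2h(\PP^{k-1})-2h(\PP^{k-2})=H_{k-1}$. This proves (\ref{eranktwo}).

Since $\xi_1+\xi_2=\varpi^*\wh c_1(E)$, the map $S$ is linear over
$\QQ[x_1+x_2]$. Thus (\ref{eranktwo}) says that $Ng=\frac12(x_1-x_2)S(g)$ for
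all $g$. It follows that $S(g)=A(Ng)$, and, by Lemma~\ref{luniv}, that $N$
kills antisymmetric polynomials. This settles the case $m=2$, and the last
assertion of the theorem for every $m$.

For general $m$ we must show that $S(g)=A(\sum N_{ij}\,g)$. Let $\sigma_i$ be
the transposition of $x_i$ and $x_{i+1}$. For any permutation $\sigma$, the
polynomial $g-\sgn(\sigma)\sigma g$ is a telescoping sum of polynomials of the
form $(1+\sigma_i)g'$. Averaging over $\sigma$, we see that $g$ is the sum of
an antisymmetric polynomial and of polynomials fixed by some $\sigma_i$. On
antisymmetric polynomials both sides vanish. So we may assume that $g=g_1g_2$,
where $g_1$ is a symmetric polynomial in $x_i$, $x_{i+1}$, and $g_2$ involves
only the other variables. We may also take $E$ to be $Q$ on a large
Grassmannian.

Forgetting $Q_i$ makes $\Fl(E)$ the flag bundle of the rank two bundle
$\ker(Q_{i+1}\to Q_{i-1})$ over a partial flag variety. By the case $m=2$, the
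classes $g(\xi)$ and $\eps\,(N_{i,i+1}g)(\xi)$ have the same push-forward along
this map. Hence $S(g)=A(N_{i,i+1}g)$. The sum of the remaining $N_{kl}$
commutes with $\sigma_i$, because $\sigma_i$ permutes the pairs $k<l$ other
than $(i,i+1)$. So this sum takes $g$ to a polynomial fixed by $\sigma_i$,
which is killed by $A$.
\end{proof}

\begin{corollary}\label{cpush}
Equation (\ref{epush}) holds.
\end{corollary}

\begin{proof}
Both sides are linear over $\QQ[\eps]$, so let $F=s_b$. Put
$g:=\frac1{m!}\sum_{\sigma\in S_m}\sgn(\sigma)\,\sigma x^b$. By
Theorem~\ref{tpush}, $\phi^*\wh s_b$ is the push-forward of $g(\xi)$ from
$\Fl(\phi^*Q)$, which is also the flag bundle of $Q'$ over $\Gr_{m+1,n}$.
Apply the theorem again, to $Q'$. The $N_{ij}$ with $j\le m$ kill $g$. The
operator $\sum_iN_{i,m+1}$ commutes with $S_m$, so under $A$ we may replace $g$
by $x^b$. Therefore
\[
\pi_*\phi^*\wh s_b=\wh s_{(b,0)}+\frac\eps2\sum_i\sum_{p+q=b_i-1}(H_p-H_q)\,s_{(b_1,\ldots,b_{i-1},\,p,\,b_{i+1},\ldots,b_m,\,q)} .
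\]
The Schur polynomial here is alternating in $p$ and $q$, so
$\frac12(H_p-H_q)$ may be replaced by $-H_q$. The second term is then
$-\eps Rs_b$.
\end{proof}

\section{Proof of the hook formula}\label{sheightproof}
The notation is that of \S\ref{sheight}. Let $w$ in $W^P$ have length $\ell$,
and let $\dot w$ be its representative in $K\cap G(\ZZ)$ obtained from a
reduced expression. Let $v$ be a generator of the highest weight space of the
Weyl module of $\lambda$ over $\ZZ$, and take the $K$-invariant norm with
$|v|=1$. The coefficient of $\dot wv$ defines a section $p_w$ of $L$, whose
norm at the point $gP$ is $|p_w(gv)|/|gv|$.

The fibres of $X_w$ over $\operatorname{Spec}\ZZ$ are irreducible, being images
of Bott--Samelson varieties, and $p_w$ is non-zero at the point $w$ of each of
them. So the divisor of $p_w$ on $X_w$ has no vertical component, and it is
given by Chevalley's formula:
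\begin{equation}\label{echev}
\dv p_w=\sum(\lambda,\beta^\vee)\,X_{ws_\beta},
\end{equation}
the sum being over those $\beta$ in $\Inv(w)$ for which $ws_\beta$ belongs to
$W^P$ and has length $\ell-1$. For a $K$-invariant real form $\eta$ of type
$(\ell,\ell)$, put
\[ \mathcal M(t,\eta):=\int_{X_w(\CC)}\|p_w\|^{2t}\,\eta . \]
This is holomorphic for $\operatorname{Re}t>0$. Since $\log\|p_w\|$ is
integrable, it has a right derivative at $0$, and (\ref{esection}) reads
\begin{equation}\label{erec}
2h(X_w)=\sum(\lambda,\beta^\vee)\,2h(X_{ws_\beta})-\mathcal M'\bigl(0,c_1(L)^\ell\bigr).
\end{equation}
The recursion starts from $h(X_e)=0$.

We rewrite $\mathcal M$ as an integral over a unipotent group. Let $U_w$ be the
subgroup of $G(\CC)$ generated by the root groups of $-\beta$ for $\beta$ in
$\Inv(w)$. Then $u\mapsto\dot wuP$ parametrizes the Schubert cell. Write the
Iwasawa decomposition as $u=k(u)b(u)$, with $k(u)$ in $K$ and $b(u)$ in
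$B(\CC)$ having positive torus part $a(u)$. At the point $\dot wuP$ we have
$\|p_w\|=a(u)^{-\lambda}$.

Let $\mathfrak g\supseteq\mathfrak p$ be the Lie algebras of $G(\CC)$ and
$P(\CC)$. Let $y$ in $\bigwedge^\ell\mathfrak g$ be the wedge product of the
Chevalley root vectors of $U_w$. The value of $\eta$ at the base point is a
hermitian form $\eta_0$ on $\bigwedge^\ell(\mathfrak g/\mathfrak p)$, which we
regard as a form on $\bigwedge^\ell\mathfrak g$. Translation by
$(\dot wk(u))^{-1}$ carries the left invariant frame $y$ at $u$ to
$\Ad(b(u))y$ at the base point. So, for a suitable Haar measure,
\begin{equation}\label{emellin}
\mathcal M(t,\eta)=\int_{U_w}a(u)^{-2t\lambda}\;\eta_0\bigl(\Ad(b(u))y\bigr)\,du .
\end{equation}

We recall the product formula for intertwining integrals~\cite{sch}. For a
finite dimensional representation $\tau$ of $K$ and a complex weight $\chi$,
put
\[ \mathcal I(w,\chi):=\int_{U_w}a(u)^{-2\rho-2\chi}\,\tau\bigl(\dot wk(u)\bigr)\,du . \]
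The integral converges if $\operatorname{Re}(\chi,\beta^\vee)>0$ for all
$\beta$ in $\Inv(w)$. If $w=w's$ with $s$ a simple reflection and $w'<w$, then,
up to a constant factor, $\mathcal I(w,\chi)=\mathcal I(w',s\chi)\,\mathcal I(s,\chi)$.
For the reflection $s$ in a simple root $\alpha$, a computation in $SL_2$ gives
\begin{equation}\label{erankone}
\mathcal I(s,\chi)=\frac{\tau(\dot s)}{\pi}\int_{\CC}\frac{\tau(k_z)\,d^2z}{(1+|z|^2)^{1+(\chi,\alpha^\vee)}},
\qquad k_z=\frac1{\sqrt{1+|z|^2}}\begin{pmatrix}1&-\bar z\\ z&1\end{pmatrix}.
\end{equation}
For trivial $\tau$ this is $1/(\chi,\alpha^\vee)$, and one gets the
Gindikin--Karpelevich formula
\begin{equation}\label{egk}
\int_{U_w}a(u)^{-2\rho-2\chi}\,du=\text{const}\cdot\prod_{\beta\in\Inv(w)}\frac1{(\chi,\beta^\vee)} .
\end{equation}

We can now prove part (1). Take $\eta=c_1(L)^\ell$. For the metric $c_1(L)$
the root vectors are orthogonal, and that of $-\beta$ has squared length
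$(\lambda,\beta^\vee)$, up to a common factor. So $\eta_0$ is a constant
multiple of a form with rational matrix in the Chevalley basis. The group $U_w$
is unipotent, so $\Ad(u)y=y$, and hence $\Ad(b(u))y=\Ad(k(u))^{-1}y$. Let
$\tau$ be the action of $K$ on sesquilinear forms on
$\bigwedge^\ell\mathfrak g$. For large $t$, (\ref{emellin}) is then a constant
times a rational linear combination of the matrix entries of
$\mathcal I(w,t\lambda-\rho)$.

The entries of $\tau(\dot s)$ are rational. Those of $\tau(k_z)$ are rational
combinations of functions $z^i\bar z^j(1+|z|^2)^{-l/2}$. Moreover,
$\frac1\pi\int z^i\bar z^j(1+|z|^2)^{-x}\,d^2z$ is zero for $i\ne j$, and is
$j!/\bigl((x-1)\cdots(x-j-1)\bigr)$ for $i=j$. By (\ref{erankone}) and the
product formula, $\mathcal M(t,\eta)$ is a constant times an element of
$\QQ(t)$. This holds for large $t$, and so for all $t>0$. Since
$\mathcal M(0,\eta)$ is the degree of $X_w$, a positive integer, the constant
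is rational. Thus $\mathcal M'(0,\eta)$ is rational, and (1) follows from
(\ref{erec}).

For part (2), let $w$ be cominuscule, with $(\lambda,\beta)=\kappa$ on
$\Inv(w)$; note that $\kappa>0$. We claim that the image of the Lie algebra of
$U_w$ in $\mathfrak g/\mathfrak p$ is stable under $B$. We must show that if
$\beta=\alpha+\gamma$, with $\beta$ in $\Inv(w)$ and $\alpha$, $\gamma$
positive roots, then either $\gamma$ is in $\Inv(w)$ or $(\lambda,\gamma)=0$.
One of $\alpha$ and $\gamma$ is in $\Inv(w)$, and if $\alpha$ is, then
$(\lambda,\gamma)=\kappa-\kappa=0$. This proves the claim.

Consequently $b(u)$ multiplies the image of $y$ in
$\bigwedge^\ell(\mathfrak g/\mathfrak p)$ by $a(u)^{-\sum\beta}$, where the sum
is over $\Inv(w)$ and equals $\rho-w^{-1}\rho$. So (\ref{emellin}) is
$\eta_0(y)$ times the integral (\ref{egk}) with $\chi=t\lambda-w^{-1}\rho$.
For every invariant $\eta$, therefore,
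\[
\mathcal M(t,\eta)=\mathcal M(0,\eta)\prod_{\beta\in\Inv(w)}\frac{(\rho,-w\beta)}{(\rho,-w\beta)+t(\lambda,\beta)},
\]
and in particular
\begin{equation}\label{eJ}
-\mathcal M'(0,\eta)=J(w)\int_{X_w(\CC)}\eta .
\end{equation}

To iterate (\ref{erec}), we must know that the elements $w'=ws_\beta$ in
(\ref{echev}) are again cominuscule. Given a reduced expression
$w=s_{i_\ell}\cdots s_{i_1}$, the roots
$\beta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ make up $\Inv(w)$, and
\begin{equation}\label{edrop}
\lambda-w\lambda=\sum_j(\lambda,\beta_j)\,\alpha_{i_j}^\vee .
\end{equation}
Induction on $j$ shows that each $(\lambda,\alpha_{i_j})$ is an integer
multiple of $\kappa$. The roots in $\Inv(w')$ are integer combinations of the
$\alpha_{i_j}$ and pair positively with $\lambda$, so these pairings are at
least $\kappa$. By (\ref{edrop}) for $w'$, the coefficients of
$\lambda-w'\lambda$ in the simple coroots add up to at least
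$\kappa(\ell-1)$. On the other hand $w'\lambda=w\lambda+\kappa\gamma^\vee$,
where $\gamma:=-w\beta$ is a positive root. So they add up to at most
$\kappa(\ell-1)$, with equality only if $\gamma$ is simple. Hence $w'$ is
cominuscule, and $w'=s_\gamma w$ with $\gamma$ simple.

Conversely, removing a simple reflection from the left of an element of $W^P$
leaves an element of $W^P$. The chains obtained by iterating (\ref{echev}) thus
correspond to the reduced expressions of $w$, and the multiplicities along a
chain are the numbers $(\lambda,\beta_j^\vee)$. The degree of a Schubert
variety is the sum over its chains of the products of the multiplicities.
Substituting (\ref{eJ}) into (\ref{erec}) and iterating now gives part (2).
\hfill$\Box$

\section{Towards Giambelli formulas in other types}\label{stowards}
Let $G/P$ be a cominuscule variety. For the Lagrangian and orthogonal
Grassmannians, Tamvakis~\cite{tam:lg,tam:og} has constructed algebraic lifts of
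the Schubert classes and computed their products. One would like a closed
formula, as in Theorem~\ref{tgiam}, relating these lifts to the $\wh X_w$. We
have not found one. The proposition below shows, however, that an arithmetic
Chevalley formula determines the relation. The equivariant Chevalley formula
plays a similar role in~\cite{kt}.

Let $\mathcal L$ be multiplication by $c_1(L)$ on $H^*(G/P)$, and let
$\mathcal J$ be the operator that multiplies $[X_w]$ by $J(w)$. The sums below
range as in (\ref{echev}).

\begin{proposition}
\begin{enumerate}
\item In the Arakelov Chow ring of $G/P$,
\[ \wh c_1(L)\,\wh X_w=\sum(\lambda,\beta^\vee)\,\wh X_{ws_\beta}+\eps\,J(w)\,[X_w] . \]
\item Let $\theta_w$ be any homogeneous Arakelov classes lifting the $[X_w]$,
and define an operator $\mathcal N$ on $H^*(G/P)$ by
\[ \wh c_1(L)\,\theta_w=\sum(\lambda,\beta^\vee)\,\theta_{ws_\beta}+\eps\,\mathcal N[X_w] . \]
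There is exactly one operator $\mathcal Z$ that lowers codimension by one and
satisfies $\mathcal L\mathcal Z-\mathcal Z\mathcal L=\mathcal N-\mathcal J$. For
this operator, $\wh X_w=\theta_w-\eps\,\mathcal Z[X_w]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{echar}), (\ref{esection}), (\ref{echev}), and (\ref{eJ}) with
$\eta=\omega(\alpha)$, the two sides of (1) have the same pairing with every
Arakelov class $\alpha$. So they are equal.

By (\ref{ekernel}) we may write $\theta_w-\wh X_w=\eps\mathcal Z[X_w]$ for some
operator $\mathcal Z$, and (1) shows that $\mathcal Z$ satisfies the stated
equation. By the hard Lefschetz theorem, $\operatorname{End}H^*(G/P)$ is a
finite dimensional $\mathfrak{sl}_2$-module whose raising operator is the
commutator with $\mathcal L$. The raising operator is injective on vectors of
negative weight, and uniqueness follows.
\end{proof}

\end{document}
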